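# Shot noise or nonlinear dynamics? A decision procedure for lightcurves like that of Cygnus X-1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timmer et al. showed how a noisy lightcurve can discriminate a scalar linear Gaussian system from shot noise with asymmetric shots. They left the general problem open. We treat all Poisson shot noise processes and all smooth, stationary, ergodic stochastic differential equations in $d$ dimensions, observed through a nonlinear function. We prove that such a system can imitate shot noise only if its observable belongs to a set of at most $d$ variables whose noise covariance is affine. This fails generically. The conclusion already holds for a sum of $d+1$ independent, identically distributed sources, and both numbers are optimal. We construct a test on photon arrival times that has a finite-sample level and detects every ergodic alternative, at any count rate. We also show that shot noise can have an exactly lognormal flux and an exactly linear rms-flux relation, but must obey a sharp lower bound on the scatter around that relation.

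PACS: 05.40.-a, 05.45.Tp, 97.80.Jp

## I. Introduction

The rapid X-ray variability of Cygnus X-1 has two competing descriptions. In one, the flux is a sum of independent flares, or shots [1]. In the other, it is the output of a randomly driven dynamical system, such as an accretion flow with multiplicative fluctuations [2]. The power spectrum does not separate them.

Timmer et al. [3] combined Kalman smoothing with a surrogate test of time reversibility. This separates asymmetric shots from linear Gaussian dynamics. It cannot separate shot noise from nonlinear dynamics, since either may be reversible or irreversible. They remarked, without proof, that nonlinear systems are in general not limits of shot noise, and reported knowing no test between the two classes.

Later work used bispectra [4], the linear relation between rms amplitude and flux, and the lognormal flux distribution. Uttley, McHardy and Vaughan [5,6] argued that the last two exclude additive shot noise. Scargle [7] objected that additive moving averages can show such features. These arguments concern particular statistics of particular shot models.

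In probability theory, shot noise corresponds to infinite divisibility. Its link with affine coefficients is known for fully observed Markov processes that split into Markov processes for all initial conditions [8,9]. Infinite divisibility has also been characterized for squared Gaussian processes [10] and studied for reversible integer-valued Markov processes [11]. In the present problem the state is hidden, only the stationary law is given, and the shots need not be Markovian.

On the statistical side, Ref. [12] proposes a test of infinite divisibility for a scalar distribution. Reference [13] uses positive semidefinite matrices to test whether event times have a random intensity at all. Here both hypotheses have one.

Our main result, Theorem 1, confines the overlap of the two classes to an explicit exceptional family. Theorem 3 supplies a test that decides consistently whenever the system lies outside the overlap. Theorem 2 and Proposition 1 show what the rms-flux relation does and does not imply.

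Section II specifies the observations. Section III introduces the models and two lemmas. Section IV contains the results, and Section V discusses their scope.

## II. The data

The lightcurve $X(t)\ge 0$, $t\in\mathbb R$, is a stationary measurable process with finite mean $m=\langle X\rangle$. Paths that agree at almost all times are identified. Given $X$, photons arrive at the times $t_k$ of a Poisson process with rate $X(t)$. They are recorded on $[0,T]$, and $N$ is their number.

We neglect detector dead time. We assume neither a high count rate nor Gaussian counting noise. All results are analytical, and no measured or simulated data are used.

## III. Methods

### A. Shot noise processes

We call $X$ a *shot noise* if it has the law of

$$
X(t)=b+\sum_j f_j(t), \tag{1}
$$

where $b\ge0$ and the $f_j$ form a Poisson process, with arbitrary intensity measure $\nu$, on the space of nonnegative functions.

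Shots may have random heights, durations and shapes, may flicker internally, and may overlap in infinite number. Independent avalanches of triggered flares are included, each avalanche counting as one shot.

We call $X$ *$n$-divisible* if it has the law of a sum of $n$ independent, identically distributed (i.i.d.) lightcurves. The summands are stationary, because their Laplace functional is the $n$th root of the shift-invariant functional

$$
\Lambda(\phi)=\Big\langle \exp\Big(-\int\phi X\,dt\Big)\Big\rangle ,\qquad \phi\ge0 . \tag{2}
$$

By the representation theorem for infinitely divisible random measures [14], the following are equivalent:

- $X$ is a shot noise.
- $X$ is $n$-divisible for every $n$.
- The vector of integrals of $X$ over any finite family of disjoint intervals is infinitely divisible.

The measures in that representation have densities $f_j$ because they are dominated by $X\,dt$.

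### B. Nonlinear stochastic dynamical systems

A *dynamical system* is a stationary ergodic solution of an Itô equation in an open set $M\subset\mathbb R^d$, together with an observation function:

$$
dZ=F(Z)\,dt+\sigma(Z)\,dW,\qquad X=g(Z). \tag{3}
$$

The functions $F$, $a=\sigma\sigma^{\mathsf T}$ and $g$ are $C^\infty$ on $M$. The matrix $a$ may be singular or zero, so Markovian coloured noise and deterministic chaos are included. We write $\pi$ for the law of $Z(0)$. "Constant" means constant $\pi$-almost everywhere, and $g$ is assumed nonconstant.

For smooth functions $h,k$ put

$$
\mathcal Lh=F\cdot\nabla h+\tfrac12\operatorname{tr}(a\nabla^2h),\qquad \Gamma(h,k)=\nabla h\cdot a\nabla k .
$$

By Itô's formula, $h(Z)$ has drift $\mathcal Lh(Z)$, and the quadratic covariation of $h(Z)$ and $k(Z)$ is $\int\Gamma(h,k)(Z)\,dt$. We call $h$ *noiseless* if $a\nabla h=0$ $\pi$-almost everywhere. Then $h(Z(t))$ is continuously differentiable, with derivative $\mathcal Lh(Z(t))$.

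Let $\mathcal A$ be the smallest linear space of functions that contains $1$ and $g$, is closed under $\Gamma$, and contains $\mathcal Lh$ for each of its noiseless elements $h$. It holds the flux, its local variance, the local covariance of these two, and so on. The **rank** of the system is the dimension of $\mathcal A$ modulo constants. It may be infinite.

### C. The relation between the models: additive quantities

Let $X$ be $n$-divisible. After enlarging the probability space, $X=X_1+\dots+X_n$ with i.i.d. $X_i$. A random variable $Y$ is *additive* if it is almost surely a function of the path $X$ and

$$
Y=\sum_{i=1}^n\Psi(X_i)\quad\text{almost surely} \tag{4}
$$

for some measurable $\Psi$. Constants and integrals of $X$ are additive. By stationarity, the time shift of $Y$ is additive with $\Psi\circ\theta_t$, where $\theta_t$ shifts paths by $t$.

We use Montgomery-Smith's inequality [15]. For i.i.d. vectors in a Euclidean space of any dimension,

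$$
P(|Y_1|>x)\le 3\,P(|Y_1+\dots+Y_n|>x/10). \tag{5}
$$

**Lemma 1.** (a) A function of $X$ that is a limit in probability of sums of the form (4) is additive.

(b) If $U$ is a continuous semimartingale and every $U(t)$ is additive, then its quadratic variation over any interval is additive.

No regularity of the individual summands is assumed.

*Proof.* (a) Let $\Psi_k$ be the approximating functions. Applying (5) to $\Psi_k-\Psi_l$ shows that $\Psi_k(X_1)$ is Cauchy in probability. Its limit defines $\Psi$.

(b) Divide the interval into $k$ equal steps, and let $u\in\mathbb R^k$ be the vector of increments of $U$. Then $u=\sum_iu_i$, where each $u_i$ is the same function of $X_i$. As $k\to\infty$, $|u|^2$ converges in probability to the quadratic variation. By (5), the $|u_j|$ are therefore bounded in probability.

For a deterministic unit vector $e$, the sum $e\cdot u$ is a stochastic integral. The bracket of its martingale part is at most the largest bracket increment of $U$ over one step. Its finite-variation part is at most the Euclidean norm of the increments of the finite-variation part of $U$. Both bounds tend to zero and are independent of $e$.

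Thus $e\cdot u\to0$ in probability, uniformly in $e$. By (5), the same holds for $e\cdot u_i$. For $i\ne j$, conditioning on $u_j$ gives

$$
P(|u_i\cdot u_j|>\epsilon)\le P(|u_j|>R)+\sup_eP(|e\cdot u_i|>\epsilon/R).
$$

Letting $k\to\infty$ and then $R\to\infty$ shows that the cross terms vanish. So $\sum_i|u_i|^2$ converges to the quadratic variation, and (a) applies. ∎

### D. Removing the counting noise

For $0\le\phi\le1$, the generating functional of the Poisson process gives

$$
\Big\langle\prod_k\big(1-\phi(t_k)\big)\Big\rangle=\Lambda(\phi). \tag{6}
$$

Hence $\Lambda$ can be estimated from the photons without bias and without a filter.

Fix an upper bound $m_0\ge m$. A *probe* is a step function on $[0,\infty)$ with finitely many rational breakpoints, rational values in $[0,\frac12]$, and $\int\phi\le1/(2m_0)$. Define

$$
K(\phi,\phi')=\ln\Lambda(\phi+\phi')-\ln\Lambda(\phi)-\ln\Lambda(\phi'). \tag{7}
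$$

The next lemma is a local form of the classical link between infinite divisibility and negative definite functions [16].

**Lemma 2.** $X$ is a shot noise if and only if the matrix $K(\phi_i,\phi_j)$ is positive semidefinite for every finite set of probes.

*Proof.* For the process (1), Campbell's formula gives

$$
K(\phi,\phi')=\int\big(1-e^{-\int\phi f}\big)\big(1-e^{-\int\phi'f}\big)\,\nu(df),
$$

which is a Gram kernel.

Conversely, let $x\in\mathbb R^k$ be the vector of integrals of $X$ over $k$ disjoint rational intervals in $[0,\infty)$. Put $l(u)=\langle e^{-u\cdot x}\rangle$. By hypothesis and continuity, the kernel $\ln l(u+u')-\ln l(u)-\ln l(u')$ is positive semidefinite on a small cube $(0,\epsilon)^k$. Schur's product theorem then shows that $l(u+u')^{1/n}$ is positive semidefinite there.

The theorem of Widder and Devinatz [17] states that a continuous function with this property is, on $(0,2\epsilon)^k$, the two-sided Laplace transform of a positive measure $\mu$. The convolution power $\mu^{*n}$ and the law of $x$ have the same transform on an open set, so they coincide.

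Thus $x$ is infinitely divisible. Shifts and limits extend this to arbitrary intervals. ∎

## IV. Results

### A. Dynamical systems that can imitate shot noise

**Theorem 1.** Let the lightcurve of the system (3) be $n$-divisible. If $h_1,\dots,h_r\in\mathcal A$, with $r\le n$, are linearly independent modulo constants, then their gradients are linearly independent on a set of positive $\pi$-measure.

In particular, if the lightcurve is a shot noise, or merely $(d+1)$-divisible, then the rank is at most $d$.

*Proof.* The second statement follows from the first, since $d+1$ vectors in $\mathbb R^d$ are dependent.

*Step 1: additivity.* Consider the smooth functions $h$ for which $h(Z(0))$ is additive. They form a linear space containing $1$. It contains $g$ by Lemma 1(a), since $X(0)=\lim_{t\to0} t^{-1}\int_0^tX$.

It is closed under $\Gamma$: apply Lemma 1(b) and polarization on $[0,t]$, divide by $t$, and let $t\to0$. For each noiseless element $h$ it contains $\mathcal Lh$, as a limit of difference quotients. Hence it contains $\mathcal A$.

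After a change of basis, we may assume that $h_1,\dots,h_p$ are noiseless and that no nontrivial combination of $h_{p+1},\dots,h_r$ is noiseless. We treat the two groups using disjoint sets of summands. For an empty group, the event defined below is the sure event.

*Step 2: the noiseless functions.* Put $H=(h_1,\dots,h_p)$. For rational $t$, Step 1 gives

$$
H(Z(t))=\sum_{i=1}^n y_i(t),\qquad y_i(t)=\Psi(\theta_tX_i).
$$

Let $\mathcal C$ be the Borel linear space of functions on $\mathbb Q$ that extend to $C^1$ functions. The sum lies in $\mathcal C$ almost surely. By Fubini's theorem there is a fixed function $c$ with $y_1+c\in\mathcal C$ almost surely. The same holds for every $y_i$, and summing gives $nc\in\mathcal C$. So the $y_i$ extend to i.i.d. stationary $C^1$ processes.

Suppose that $e\cdot\dot y_1(0)=0$ almost surely for a fixed $e\neq0$. Then $e\cdot H(Z(t))$ does not depend on time, and by ergodicity $e\cdot H$ is constant. This was excluded.

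Each $\dot y_i(0)$ therefore has positive probability of avoiding any given proper subspace. Conditioning successively, we find that

$$
E_1=\{\det(\dot y_1(0),\dots,\dot y_p(0))\ne0\}
$$

has positive probability.

Now shift the first $p$ summands separately:

$$
\Phi(t_1,\dots,t_p)=\sum_{i\le p}y_i(t_i)+\sum_{i>p}y_i(0).
$$

By independence and stationarity, the joint law of $\Phi$ and its Jacobian determinant $J$ is the same at every $\mathbf t=(t_1,\dots,t_p)$. Let $\mathcal N$ be the set of critical values of $H$, which is Lebesgue null by Sard's theorem. Then

$$
P\big(E_1,\ H(Z(0))\in\mathcal N\big)
=\big\langle \operatorname{Leb}\{\mathbf t\in[0,1]^p:\ J(\mathbf t)\ne0,\ \Phi(\mathbf t)\in\mathcal N\}\big\rangle=0 ,
$$

because $\Phi$ is a local diffeomorphism wherever $J\ne0$. Hence, almost surely on $E_1$, the gradients of $h_1,\dots,h_p$ at $Z(0)$ are independent.

*Step 3: the noisy functions.* By Step 1, the matrix

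$$
S=\big(\Gamma(h_k,h_l)(Z(0))\big)_{p<k,l\le r}
$$

is a sum of i.i.d. symmetric matrices $S_i$, each a function of $X_i$.

Each $S_i$ is positive semidefinite almost surely. Otherwise, for some rational vector $e$, all the numbers $e\cdot S_ie$ would be negative with positive probability, contradicting $S\ge0$. Also $P(S_ie\ne0)>0$ for every $e\ne0$, because no combination is noiseless.

As long as a partial sum has a nontrivial kernel, one more summand thus reduces that kernel with positive probability. Therefore

$$
E_2=\{S_{p+1}+\dots+S_r\text{ is positive definite}\}
$$

has positive probability. On $E_2$ the matrix $S$ is positive definite.

*Step 4: conclusion.* The events $E_1$ and $E_2$ are independent, so $P(E_1\cap E_2)>0$. On this event suppose that $\sum_k e_k\nabla h_k(Z(0))=0$.

The matrix $a$ annihilates the first $p$ gradients, so the quadratic form $S$ vanishes on $(e_{p+1},\dots,e_r)$. These coefficients are zero by Step 3. The others are then zero by Step 2. ∎

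The obstruction in Step 3 is the one behind Lévy's result that the singular Wishart law is not infinitely divisible [18].

**Corollary 1.** Suppose that the lightcurve of (3) is a shot noise.

(a) There are observables $y_1=g,y_2,\dots,y_r$, with $r\le d$, and constants $A_{kl},B_{klj}$ such that

$$
\Gamma(y_k,y_l)=A_{kl}+\sum_jB_{klj}\,y_j\qquad\pi\text{-almost everywhere}. \tag{8}
$$

If $d=1$, or if the local variance $\Gamma(g,g)$ is a smooth function of the flux, then it is an affine function of the flux.

(b) With $Dh=\Gamma(g,h)$, the determinant

$$
\Delta=\det\big(D^{\,i+j+1}g\big)_{i,j=0}^{d} \tag{9}
$$

vanishes on the support of $\pi$.

(c) The matrix $a$ does not vanish identically on that support. Thus no deterministic flow produces shot noise.

(d) If $Z$ is a stable linear Gaussian system and $X=G(u)$ with $u=C\cdot Z$, then $G$ is a polynomial of degree at most two.

*Proof.* (a) Take a basis of $\mathcal A$ modulo constants. For the last statement, apply Theorem 1 to $g$ and $\Gamma(g,g)$, whose gradients are dependent everywhere.

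(b) Some nontrivial combination $h=\sum_{j=0}^de_jD^jg$ is constant. A constant observable is noiseless, so $Dh=0$ almost everywhere. Iterating gives $D^{i+1}h=0$ for all $i\ge0$. Hence $\Delta=0$ almost everywhere, and on the support by continuity.

(c) Otherwise every observable is noiseless, and $(1,y_1,\dots,y_r)$ obeys a linear differential equation with constant coefficients. Almost every orbit is recurrent by Poincaré's theorem. By the Jordan normal form, a recurrent orbit of a linear equation is bounded. So $\sup_tX(t)$ is finite, and it is nonrandom by ergodicity. But a nonconstant shot noise has no nonrandom bound, since Poisson numbers are unbounded.

(d) Let $p$ be the least integer for which the linear form $u_p=\mathcal L^pu$ is not noiseless. It exists because $u$ has positive variance. The functions $\mathcal L^kg$ with $k<p$ are noiseless, so $\mathcal L^pg\in\mathcal A$.

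For $p\geq1$ this function equals $G'(u)u_p$ plus a function of $u_0,\dots,u_{p-1}$. For every $p\ge0$ it follows that

$$
\Gamma(\mathcal L^pg,\mathcal L^pg)=\Gamma(u_p,u_p)\,G'(u)^2 ,
$$

where the first factor is a positive constant. Theorem 1, applied to $G(u)$ and $G'(u)^2$, gives $G'^2=c_0+c_1G$. Then $G''=c_1/2$ wherever $G'\ne0$, and $G''=0$ in the interior of $\{G'=0\}$. These two sets have dense union, so continuity makes $G''$ constant. ∎

**Condition (b) fails generically.** Fix a point $z$ of the support with $a(z)\neq0$, say $a_{11}(z)>0$. Then $\Delta(z)$ is a polynomial in the derivatives of $g$ at $z$ up to order $2d+1$.

To see that it is not the zero polynomial, take $g=G(z_1)$ with $G'=1$ at the point. For $k\ge2$,

$$
D^kg(z)=2a_{11}(z)^kG^{(k)}+\text{terms in lower derivatives of }G.
$$

We can therefore arrange $D^{d+1}g(z)=1$ and $D^kg(z)=0$ for $d+1<k\le2d+1$, which gives $\Delta(z)=\pm1$. For every noisy system, then, all observables outside an algebraic hypersurface of Taylor coefficients give lightcurves that are not shot noise.

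**Both numbers in Theorem 1 are optimal.** Consider independent square-root processes

$$
dz_i=(\beta_i-z_i)\,dt+\sqrt{c_iz_i}\,dW_i,\qquad i=1,\dots,d, \tag{10}
$$

with distinct $c_i\in(0,2\beta_i]$. Each is a sum of $n$ independent stationary copies with $\beta_i/n$ in place of $\beta_i$ [8]. Thus $g=\sum z_i$ is a shot noise. Since $D^kg=\sum c_i^kz_i$, its rank is exactly $d$.

Next let the $z_i$ be exponentials of $d$ i.i.d. Ornstein–Uhlenbeck processes with unit noise. Then $g=\sum z_i$ is $d$-divisible. But $D^kg=k!\sum z_i^{k+1}$, so the rank is infinite. Hence $d+1$ summands cannot be replaced by $d$.

As an example of multiplicative coupling, take $g=z_1\cdots z_d$ in (10), with $d\ge2$. Then $D=g\sum c_i\partial_i$, and the $D^kg$ are nonzero polynomials of strictly increasing degree. The product is not a shot noise, although each factor is.

### B. The rms-flux relation

In this subsection no finite-dimensional state is assumed. Let $X$ be a continuous semimartingale with quadratic variation $\int V\,dt$, where $(X,V)$ is stationary and measurable. The local variance $V$ is the squared rms amplitude, per unit time, of the fastest fluctuations. A linear rms-flux relation means

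$$
\langle V\mid X\rangle=cX^2 , \tag{11}
$$

with both quantities taken at the same time.

**Proposition 1.** For every lognormal distribution and every $c>0$, there is a shot noise with this flux distribution that satisfies (11) exactly.

*Proof.* Thorin [19] proved that the lognormal law has Laplace transform $e^{-\psi(\zeta)}$, where

$$
\psi(\zeta)=\int_0^\infty(1-e^{-\zeta x})\,k(x)\,\frac{dx}{x}
$$

and $k$ is completely monotone. Here $\int k=m$, so $k(\infty)=0$ and $k'<0$. Put

$$
q(x)=k(x)+\frac{(k*k)(x)}{x}=k(x)+\int_0^1k(xu)\,k(x-xu)\,du .
$$

The last integral is at most $2mk(x/2)/x$. So $q$ is finite and completely monotone, with $q(\infty)=0$.

Take the shots

$$
f(t)=A\exp\big(-|t-t_0+sB(t)|\big),\qquad s^2=c\,q'(A)/k'(A).
$$

The pairs $(t_0,A)$ have intensity $dt_0\,\rho(dA)$, with $\rho(dA)=-\frac12k'(A)\,dA$. Each shot carries its own two-sided Brownian motion $B$. The argument $t-t_0+sB(t)$ has stationary increments and is distributed according to Lebesgue measure at each time. Hence the sum is stationary.

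At a fixed time, the shot values $x$ have density $(2/x)\rho((x,\infty))=k(x)/x$. So $X$ has the prescribed law.

A shot of value $x$ has local variance $s^2x^2$. Let $V$ be the sum of these variances. Weighted by them, the density of shot values becomes

$$
2x\int_x^\infty s^2\,d\rho=c\,x\,q(x),
$$

whose Laplace transform is $c(\psi'^2-\psi'')$. Mecke's formula [20] gives

$$
\langle Ve^{-\zeta X}\rangle=c(\psi'^2-\psi'')e^{-\psi}=c\langle X^2e^{-\zeta X}\rangle
$$

for all $\zeta\ge0$. This is (11).

It remains to check that $X$ is a semimartingale with local variance $V$. Apply Tanaka's formula to each shot. The martingale parts are orthogonal, with total mean bracket $c\langle X^2\rangle<\infty$ per unit time. The drift, Itô and local-time terms have total mean variation per unit time at most

$$
\int(2A+s^2A+s^2A)\,\rho(dA)=m+c\Big(m+\int_0^\infty\psi'(\zeta)^2d\zeta\Big).
$$

This is finite, because $\psi'\le\min(m,\psi/\zeta)$ and $\psi(\zeta)\le1-\ln P(X\le1/\zeta)=O(\ln^2\zeta)$. Both series therefore converge locally uniformly in probability, and the sum has quadratic variation $\int V\,dt$. ∎

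Using Thorin's theorem to obtain lognormal shot noise is known [21]. The addition here is the exact relation (11). So these two properties do not exclude shot noise, but the scatter around the relation can.

**Theorem 2.** Let $X$ as above be a nonconstant shot noise with $\langle X^4\rangle,\langle V^2\rangle<\infty$. Let $\bar X,\bar V$ be the averages over a segment of any length $\ell\ge0$, where $\ell=0$ means instantaneous values. Let $\kappa_2$, $\gamma_1$ and $\gamma_2$ be the variance, skewness and excess kurtosis of $\bar X$.

If $R=\bar V-c_0-c_1\bar X-c\bar X^2$ is the residual of the least-squares parabola and $c\ne0$, then $\gamma_2>\gamma_1^2$ and

$$
\langle R^2\rangle\ \ge\ 2c^2\kappa_2^2\Big(1+\frac{2}{\gamma_2-\gamma_1^2}\Big). \tag{12}
$$

Equality is attained by some shot noise with $\ell=0$.

*Proof.* By Lemma 1, $\bar X$ and $\bar V$ are additive for every $n$. For $\ell=0$ we use that short-time averages of a measurable, stationary, integrable process converge in mean.

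The pair is thus a nonnegative infinitely divisible vector. It has the law of a constant plus the sum of the points $(x,v)$ of a Poisson process [14]. Let $(\cdot,\cdot)$ denote the $L^2$ scalar product of its intensity. The cumulants of $\bar X$ are $\kappa_2=(x,x)$, $\kappa_3=(x,x^2)$ and $\kappa_4=(x^2,x^2)$.

Let $I_1,I_2$ be the Poisson Wiener–Itô integrals [20]. They are centred and mutually orthogonal, with $\langle I_1(w)I_1(w')\rangle=(w,w')$ and $\langle I_2(x\otimes x)^2\rangle=2\kappa_2^2$. We have

$$
\bar X-m=I_1(x),\qquad (\bar X-m)^2=\kappa_2+I_1(x^2)+I_2(x\otimes x).
$$

Since $\bar V-\langle V\rangle=I_1(v)$, there is a function $w$ with

$$
R=I_1(w)-cI_2(x\otimes x),\qquad \langle R^2\rangle=(w,w)+2c^2\kappa_2^2 .
$$

Orthogonality of $R$ to $\bar X$ and $\bar X^2$ gives $(w,x)=0$ and $(w,x^2)=2c\kappa_2^2$.

Put $w_0=x^2-\kappa_3x/\kappa_2$. Then

$$
(w,w_0)=2c\kappa_2^2\ne0,\qquad (w_0,w_0)=\kappa_2^2(\gamma_2-\gamma_1^2).
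$$

The Cauchy–Schwarz inequality gives $(w,w)\ge4c^2\kappa_2^2/(\gamma_2-\gamma_1^2)$, which proves (12).

For equality, take shots $P(t-t_0)e^{sB(t-t_0)}$ at a finite rate, with $P\ge0$ smooth and compactly supported and $s>0$ fixed. Then $v=s^2x^2$, so $w$ lies in the span of $x$ and $x^2$. Being orthogonal to $x$, it equals $(s^2-c)w_0$. The identity $(s^2-c)(w_0,w_0)=2c\kappa_2^2$, with $w_0\neq0$, shows that $c\neq0$. ∎

The inequality $\gamma_2\ge\gamma_1^2$ alone is classical [22].

Suppose that $\bar X$ is lognormal with squared fractional rms $\eta$, and that $\langle\bar V\mid\bar X\rangle=c\bar X^2$. Then $\gamma_2-\gamma_1^2=\eta(7+9\eta+5\eta^2+\eta^3)$, and (12) becomes

$$
\frac{\langle R^2\rangle}{\langle V\rangle^2}\ \ge\ \frac1{(1+\eta)^2}\Big(2\eta^2+\frac{4\eta}{7+9\eta+5\eta^2+\eta^3}\Big). \tag{13}
$$

At a fractional rms of 30%, every such shot noise must show an intrinsic scatter in the variance of more than 22% of its mean. A multiplicative model with $V=cX^2$ has scatter tending to zero with the segment length.

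### C. A test on the photon times

Choose finitely many probes $\phi_i$ supported in $[0,w]$, with $w\le T/2$, and weights $p_i>0$ with $\sum p_i\le1$. The procedure has three steps.

1. For each $\phi=\phi_i$ and each $\phi=\phi_i+\phi_j$, compute
$$
\hat\Lambda(\phi)=\frac1{T-w}\int_0^{T-w}\prod_k\big(1-\phi(t_k-s)\big)\,ds .
$$
2. Form $\hat K_{ij}$ from (7), with $\max(\hat\Lambda,1/e)$ in place of $\Lambda$.
3. Compute the smallest eigenvalue $\hat\lambda$ of the matrix $\sqrt{p_ip_j}\,\hat K_{ij}$.

**Theorem 3.** (a) For every shot noise with $m\le m_0$ and $\operatorname{Var}N\le\delta^2m_0^2(T-w)^2$, and every $\alpha\in(0,1)$,

$$
P\big(\hat\lambda<-2e\,\delta/\sqrt\alpha\big)\le\alpha . \tag{14}
$$

(b) Enumerate all probes and give them fixed positive weights with sum one. Use an initial part of the list that grows without bound as $T\to\infty$. Then every ergodic lightcurve with $m\le m_0$ that is not a shot noise satisfies $\limsup_{T\to\infty}\hat\lambda<0$ almost surely.

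(c) Some restriction like the variance bound in (a) is necessary. Any test with level $\alpha$ for all shot noises of mean at most $m_0$ has power at most $e\alpha$ against every lightcurve of mean at most $m_0$.

The number $\delta$ is essentially the relative error of the mean count rate. A shot noise has nonnegative autocovariance $C(t)$, so $\operatorname{Var}N\le T(m+\int C\,dt)$. An upper bound on the power spectrum at zero frequency therefore supplies $\delta=O(T^{-1/2})$.

*Proof.* (a) Group the photons by the shot that emitted them, each background photon forming its own group. The groups form a Poisson process with some intensity $\mu$. If $|\chi|$ is the number of photons of a group $\chi$ in $[0,T]$, then $\int|\chi|^2d\mu=\operatorname{Var}N$.

Adding a group changes the product at shift $s$ by at most $\sum_{t\in\chi}\phi(t-s)$. It thus changes $\hat\Lambda(\phi)$ by at most $|\chi|\int\phi/(T-w)$.

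The Poisson Poincaré inequality [20] bounds the variance of a functional by the $\mu$-integral of its mean squared change on adding one point. Together with (6), it gives

$$
\big\langle(\hat\Lambda(\phi)-\Lambda(\phi))^2\big\rangle^{1/2}\le\delta\,m_0\int\phi .
$$

By Jensen's inequality, $\Lambda\ge1/e$ for all functions used. The logarithm has Lipschitz constant $e$ on $[1/e,1]$. The three functions in (7) have total integral at most $2/m_0$. Hence

$$
\big\langle(\hat K_{ij}-K_{ij})^2\big\rangle\le(2e\delta)^2 .
$$

The weighted error matrix therefore has mean squared Frobenius norm at most $(2e\delta)^2$. By Lemma 2, $-\hat\lambda$ is at most that norm. Markov's inequality gives (14).

(b) By Lemma 2, some fixed finite submatrix of $\sqrt{p_ip_j}K_{ij}$ has a negative eigenvalue. The photon process of an ergodic lightcurve is ergodic [23], so the estimate of this submatrix converges almost surely. Enlarging a symmetric matrix cannot raise its smallest eigenvalue.

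(c) Given a lightcurve $X$, use as shots independent copies of $X$ cut to length $\ell>T$, started at rate $1/\ell$. This shot noise has the same mean as $X$.

With probability $(1-T/\ell)e^{-1-T/\ell}$, exactly one shot meets $[0,T]$ and covers it. On this event the record has the same law as under $X$. So $\alpha$ is at least this probability times the power against $X$. Now let $\ell\to\infty$. ∎

Combining Theorems 1 and 3 gives the test whose absence was noted in Ref. [3].

**Corollary 2.** Use probes as in Theorem 3(b), assume $m\le m_0$, and reject shot noise when $\hat\lambda<-T^{-1/4}$.

- Every shot noise with integrable autocovariance is rejected with probability $O(T^{-1/2})$.
- Every system (3) of rank greater than $d$ is almost surely rejected for all large $T$. This includes every system with $\Delta\neq0$ at one point of its support.

The dimension $d$ need not be known.

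For binned counts, use probes that are constant on bins and shift them by whole bins. The proof of (14) is unchanged. Since $|\Lambda(\phi)-\Lambda(\phi')|\le m\int|\phi-\phi'|$, a negative eigenvalue survives every sufficiently fine binning.

## V. Discussion

The discrimination in Ref. [3] concerned one scalar linear model and relied on the asymmetry of the shots. The present results allow any Poisson shot noise, any finite dimension, and any smooth nonlinearity in the dynamics or the observation. Counting noise is handled by an exact identity. The threshold (14) does not depend on the number of probes, so scanning many lags needs no further correction.

The two classes do overlap, as (10) shows, and within the overlap no statistic can decide. By Theorem 1, the overlap consists of systems with affine noise. Among static transformations of a linear Gaussian system, the usual null hypothesis of surrogate testing, only quadratic ones can belong to it.

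Infinite divisibility is preserved under limits in law. So a system of rank greater than $d$ is not a limit of shot noises either, which gives a precise form and a proof of the remark in Ref. [3].

For Cygnus X-1, Theorem 2 singles out a quantity to measure: the intrinsic scatter around the rms-flux relation, which averaging in flux bins removes. A related diagnostic, the coherence between rms and flux, was suggested in Ref. [24]. Equation (13) gives the scatter a threshold that does not depend on the shape of the shots. Counting noise and periodogram sampling noise must be subtracted before the comparison.

The results have the following limits.

- Affine noise is necessary for shot noise, but we do not claim that it is sufficient. We have not determined which drifts are admissible.
- Equation (3) excludes driving by jumps. This is unavoidable, since exponential shot noise is itself a linear system driven by jumps.
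- Flares that interact through a common reservoir need not be of the form (1), and a rejection does not exclude them.
- Proposition 1 concerns instantaneous flux and variance. It does not assert linearity on all time scales, which is the stronger property stressed in Refs. [6,24].
- The constant in (14) is conservative, and we have not assessed the power of the test on existing observations.

## References

1. N. J. Terrell, Astrophys. J. **174**, L35 (1972).
2. Yu. E. Lyubarskii, Mon. Not. R. Astron. Soc. **292**, 679 (1997).
3. J. Timmer, U. Schwarz, H. U. Voss, I. Wardinski, T. Belloni, G. Hasinger, M. van der Klis, and J. Kurths, Phys. Rev. E **61**, 1342 (2000); chao-dyn/9911013.
4. T. J. Maccarone and P. S. Coppi, Mon. Not. R. Astron. Soc. **336**, 817 (2002).
5. P. Uttley and I. M. McHardy, Mon. Not. R. Astron. Soc. **323**, L26 (2001).
6. P. Uttley, I. M. McHardy, and S. Vaughan, Mon. Not. R. Astron. Soc. **359**, 345 (2005).
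7. J. D. Scargle, Astrophys. J. **895**, 90 (2020).
8. T. Shiga and S. Watanabe, Z. Wahrsch. Verw. Geb. **27**, 37 (1973).
9. D. Duffie, D. Filipović, and W. Schachermayer, Ann. Appl. Probab. **13**, 984 (2003).
10. N. Eisenbaum and H. Kaspi, Ann. Probab. **34**, 728 (2006).
11. R. L. Wolpert and L. D. Brown, arXiv:2105.14591.
12. L. B. Klebanov, A. V. Kakosyan, and I. V. Volchenkova, arXiv:1904.07604.
13. G. Petrillo, arXiv:2612.26908.
14. O. Kallenberg, *Random Measures*, 4th ed. (Akademie-Verlag, Berlin, 1986), Chap. 6.
15. S. J. Montgomery-Smith, Probab. Math. Statist. **14**, 281 (1993).
16. C. Berg, J. P. R. Christensen, and P. Ressel, *Harmonic Analysis on Semigroups* (Springer, New York, 1984).
17. D. V. Widder, Bull. Am. Math. Soc. **40**, 321 (1934); A. Devinatz, Duke Math. J. **22**, 185 (1955).
18. P. Lévy, Proc. Cambridge Philos. Soc. **44**, 295 (1948).
19. O. Thorin, Scand. Actuar. J. **1977**, 121 (1977).
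20. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4, 12 and 18.
21. O. E. Barndorff-Nielsen and N. Shephard, J. R. Stat. Soc. B **63**, 167 (2001); Scand. J. Statist. **30**, 277 (2003).
22. V. K. Rohatgi and G. J. Székely, Statist. Probab. Lett. **8**, 297 (1989).
23. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed. (Springer, New York, 2008), Sec. 12.3.
24. S. Vaughan and P. Uttley, arXiv:0802.0391.
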